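\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of the codegree threshold for perfect tilings with the generalised triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised triangle $T_k$ is the $k$-graph on $2k-1$ vertices formed by two edges that share $k-1$ vertices and a third edge that meets their union exactly in their symmetric difference. Extending a theorem of Bowtell, Kathapurkar, Morrison and Mycroft for $k=3$, Liu, Nie, Yang and Zhang proved that, for all $k\ge 3$ and all large $n$ divisible by $2k-1$, minimum codegree $2n/(2k-1)$ forces a perfect $T_k$-tiling in an $n$-vertex $k$-graph. We give a short and elementary proof of this exact result. One explicit gadget replaces the lattice-based absorption argument, an exchange argument replaces fractional tilings and the nibble, and the extremal case reduces to Hall's theorem.
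\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a vertex set $V(H)$ together with a family $E(H)$ of $k$-element subsets, its \emph{edges}. The \emph{neighbours} of a $(k-1)$-set $S$ are the vertices $v$ with $S\cup\{v\}\in E(H)$, and we write $N(S)$ for the set of them. The least value of $|N(S)|$ is the \emph{minimum codegree} $\delta(H)$. For a fixed $k$-graph $F$, a collection of pairwise disjoint copies of $F$ in $H$ is an \emph{$F$-tiling}, and it is \emph{perfect} if no vertex of $H$ is left uncovered. A basic problem is to decide how large $\delta(H)$ must be to force a perfect $F$-tiling.

For graphs, the answer is due to Corr\'adi and Hajnal~\cite{CH} for triangles, to Hajnal and Szemer\'edi~\cite{HSz} for cliques, and, up to an additive constant, to K\"uhn and Osthus~\cite{KO} for every $F$. For $k\ge3$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} settled the case of a single edge, and Mycroft~\cite{Mycroft} found the asymptotic answer for many $k$-partite $F$. Few exact results are known when $F$ is not $k$-partite. They include the theorem of Keevash and Mycroft~\cite{KM} for $K_4^3$ and that of Han, Lo, Treglown and Zhao~\cite{HLTZ} for $K_4^3$ minus an edge.

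This paper concerns the \emph{generalised triangle} $T_k$, whose edges are
\[
\{1,\dots,k-1,k\},\qquad \{1,\dots,k-1,k+1\},\qquad \{k,k+1,\dots,2k-1\}.
\]
The following theorem was proved by Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} for $k=3$, and by Liu, Nie, Yang and Zhang~\cite{LNYZ} in general. Our purpose is to give a much simpler proof.

\begin{theorem}[Main result]\label{thm:main}
For each $k\ge3$ there is an $n_0$ such that the following holds whenever $n\ge n_0$ is a multiple of $2k-1$. If $H$ is an $n$-vertex $k$-graph and $\delta(H)\ge\frac{2n}{2k-1}$, then $H$ has a perfect $T_k$-tiling.
\end{theorem}

The bound cannot be lowered, as observed in~\cite{BKMM,LNYZ}. Fix a set $A$ of $\frac{2n}{2k-1}-1$ vertices and take as edges all $k$-sets that meet $A$. The minimum codegree is $|A|$. The three edges of $T_k$ have no common vertex, so each copy of $T_k$ uses at least two vertices of $A$, and there is no perfect tiling.

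\subsection{Proof strategy}

From now on $k\ge3$ is fixed, $s:=2k-1$, and a tiling means a $T_k$-tiling. A vertex set is \emph{tileable} if it induces a $k$-graph with a perfect tiling, and \emph{independent} if it contains no edge.

Like~\cite{BKMM,LNYZ}, we combine an extremal case with the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We prove all three of the resulting lemmas from scratch. The only outside results we use are Hall's theorem, Chernoff's inequality and the K\H{o}v\'ari--S\'os--Tur\'an theorem.

\begin{lemma}[Extremal case]\label{lem:extremal}
Let $m\ge 8s$ be an integer and let $H$ be a $k$-graph on $sm$ vertices with $\delta(H)\ge2m$. If $H$ has an independent set of size at least $(s-2)m-\frac{m}{8s}$, then $H$ has a perfect tiling.
\end{lemma}

The extremal cases of~\cite{BKMM,LNYZ} start from a set that is only sparse, and end by applying a theorem of Daykin and H\"aggkvist~\cite{DH} to an auxiliary $s$-graph. Starting from an independent set, we need only a matching in a bipartite graph.

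\begin{lemma}[Absorbing lemma]\label{lem:absorbing}
Let $\alpha>0$ and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$ has a set $M$ of at most $\sqrt n$ vertices with the following property. If $L\subseteq V(H)\setminus M$, $|L|\le\log n$ and $s$ divides $|M\cup L|$, then $M\cup L$ is tileable.
\end{lemma}

Absorption is the longest part of~\cite{LNYZ}. There the vertex set is split into reachability classes, which are then merged by means of lattices, a stability lemma for edge-colourings, and separate arguments for $k=3$, $k=4$ and $k\ge5$. We instead connect any two vertices directly, by a gadget that is the same for all $k$ (Lemma~\ref{lem:connector}). Lemma~\ref{lem:absorbing} absorbs fewer vertices than its counterpart in~\cite{LNYZ}, but it suffices because the next lemma leaves so few uncovered.

\begin{lemma}[Almost cover lemma]\label{lem:cover}
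Let $0<\eps\le\frac1{2s}$ and let $m$ be a sufficiently large integer. Let $H$ be a $k$-graph on at most $sm$ vertices with $\delta(H)\ge(2-\eps)m$. Then $H$ has a tiling that misses at most $\log m$ vertices, or an independent set of size at least $(s-2)(1-2\eps)m$.
\end{lemma}

In~\cite{BKMM,LNYZ}, almost perfect tilings are obtained from Farkas' lemma and the Pippenger--Spencer theorem~\cite{PS}. We use an exchange argument built on two earlier ideas. One is the weighted packing of complete and partial tiles used by Lo and Markstr\"om~\cite{LM1} for $K_4^3$ minus an edge. The other is Han's way of extracting a large independent set from a maximum matching~\cite{Han}.

The three lemmas give the theorem at once.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Write $n=sm$, so that $\delta(H)\ge2m$, and put $\eps=1/(16s^2)$. Take $M$ from Lemma~\ref{lem:absorbing} with $\alpha=2/s$. For large $n$ we have $\delta(H-M)\ge2m-\sqrt n\ge(2-\eps)m$, so Lemma~\ref{lem:cover} applies to $H-M$.

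If $H-M$ has a tiling whose uncovered set $L$ has size at most $\log m$, then $s$ divides $|M\cup L|$. Hence $M\cup L$ is tileable and we are done. Otherwise $H$ has an independent set of size at least $(s-2)(1-2\eps)m\ge(s-2)m-\frac m{8s}$, and Lemma~\ref{lem:extremal} gives a perfect tiling.
\end{proof}

\noindent\textbf{Notation.}
We write $[r]=\{1,\dots,r\}$, and logarithms are natural. Juxtaposition denotes disjoint union, so $Wxy$ means $W\cup\{x,y\}$. When $k=3$, a $(k-3)$-set is empty. A \emph{tile} is an $s$-set that spans a copy of $T_k$, and a \emph{tight $2$-path} is a pair of edges sharing $k-1$ vertices. All our tiles come from the following observation.

\begin{fact}\label{fact:tile}
Let $H$ be a $k$-graph on at least $k$ vertices.
\begin{enumerate}[\rm(a)]
\item If an edge $e$ is disjoint from a $(k-1)$-set $S$ and contains two neighbours of $S$, then $S\cup e$ is a tile.
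\item If an edge $e$ is disjoint from a $(k-2)$-set $U$ and $x,y\in e$ are distinct, then $e\cup Uu$ is a tile for every $u\in\big(N(Ux)\cap N(Uy)\big)\setminus e$.
\item If $\delta(H)\ge k$, then every vertex lies in a tile.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) restates the definition of $T_k$, and (b) is (a) with $S=Uu$. For (c), note that $H$ has at least $s$ vertices. Choose a $(k-1)$-set $S$ containing the given vertex, two neighbours $x,y$ of $S$, a $(k-3)$-set $W$ disjoint from $Sxy$, and $z\in N(Wxy)\setminus S$. Then apply (a) with $e=Wxyz$.
\end{proof}

\section{Absorbing}\label{sec:absorbing}

This section proves Lemma~\ref{lem:absorbing}. Our building blocks are connectors in the sense of Lo and Markstr\"om~\cite{LM1,LM2}.

\begin{definition}
A \emph{connector} for distinct vertices $u,v$ is a set $C\subseteq V(H)\setminus\{u,v\}$ such that $C\cup\{u\}$ and $C\cup\{v\}$ are both tileable.
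\end{definition}

\subsection{Main tools}

We use two standard results in the following forms.
\begin{itemize}
\item \emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. Given $c>0$ and $r\in\mathbb N$, if $R$ is large enough, then every bipartite graph with two classes of size $R$ and at least $cR^2$ edges contains $K_{r,r}$.
\item \emph{Chernoff's inequality}~\cite[Theorem~2.1]{JLR}. A binomial random variable $X$ with mean $\mu$ satisfies $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$ and $\mathbb P(X\ge2\mu)\le e^{-\mu/3}$.
\end{itemize}

The key step is the following lemma, which we prove in Section~\ref{sub:connector}.

\begin{lemma}[Connecting lemma]\label{lem:connector}
Let $\alpha>0$ and let $n$ be sufficiently large. In an $n$-vertex $k$-graph $H$ with $\delta(H)\ge\alpha n$, any two vertices have a connector of size $3s-1$.
\end{lemma}

The passage from connectors to absorbers is that of~\cite{LM1,LM2}. We attach the absorbers to a random set $Z$, as in the method of Montgomery~\cite{Mont} and Nenadov and Pehova~\cite{NP}. Their sparse template is not needed here, because $Z$ is so small that each of its $s$-subsets can have its own absorber.

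\begin{proof}[\bf Proof of Lemma~\ref{lem:absorbing}]
Put each vertex into $Z$ independently with probability $(\log n)^2/n$. By Chernoff's inequality and a union bound, we can fix an outcome in which $|Z|\le2(\log n)^2$ and every $(k-1)$-set has at least $\frac\alpha2(\log n)^2$ neighbours in $Z$.

For each $s$-set $Q=\{u_1,\dots,u_s\}\subseteq Z$ in turn, choose a tile $\{v_1,\dots,v_s\}$ and, for each $i\in[s]$, a connector $C_i$ of size $3s-1$ for $u_i,v_i$. We choose all these tiles and connectors to be disjoint from one another and from $Z$. This is possible by Fact~\ref{fact:tile}(c) and Lemma~\ref{lem:connector}: the construction involves at most $|Z|+3s^2\binom{|Z|}s\le\sqrt n$ vertices, and deleting any of them leaves minimum codegree at least $\alpha n/2$. Let
\[
M_Q=\{v_1,\dots,v_s\}\cup C_1\cup\dots\cup C_s .
\]
Then $M_Q$ is tileable, being the union of the sets $C_i\cup\{v_i\}$. So is $M_Q\cup Q$, being the union of the tile $\{v_1,\dots,v_s\}$ and the sets $C_i\cup\{u_i\}$. Let $M$ be the union of $Z$ and all the sets $M_Q$, so that $|M|\le\sqrt n$.

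Now let $L$ be as in the statement. Cover its vertices one at a time by disjoint tiles, each with its other $s-1$ vertices in $Z$. Fact~\ref{fact:tile}(c) allows this, because at every step each $(k-1)$-set has at least $\frac\alpha2(\log n)^2-s\log n\ge k$ unused neighbours in $Z$. Since $s$ divides $|M\cup L|$ and every $|M_Q|$, the unused part of $Z$ can be partitioned into $s$-sets. Tile $M_Q\cup Q$ for each part $Q$ of this partition, and tile $M_Q$ for every other $Q$. This completes a perfect tiling of $H[M\cup L]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:connector}}\label{sub:connector}

The idea is to find two disjoint edges that can be used in two ways. Together they form one tile with a vertex to spare, while separately they extend two $(k-1)$-sets to two tiles. A connector consists of two such pairs of edges and two $(k-2)$-sets.

\begin{proof}[\bf Proof]
Let $u,v$ be the given vertices. Put $r=\lceil4/\alpha\rceil+2$, and let $R$ be a constant that is large in terms of $r$ and $\alpha$. Call a vertex \emph{new} if it differs from $u$, $v$ and all vertices chosen so far. We choose only boundedly many vertices, so every $(k-1)$-set always has at least $\alpha n/2$ new neighbours. By averaging,
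\begin{equation}\label{eq:avg}
\parbox{0.82\textwidth}{for every family $\mathcal S$ of $(k-1)$-sets, some new vertex is a neighbour of at least $\alpha|\mathcal S|/2$ members of $\mathcal S$.}
\end{equation}

\textbf{Step 1.} Choose, in this order and from new vertices, a $(k-2)$-set $U$, $R$-sets $X_0\subseteq N(Uv)$ and $Y_0\subseteq N(Uu)$, and a $(k-3)$-set $W$. By~\eqref{eq:avg}, some new vertex $w$ lies in $N(Wxy)$ for at least $\alpha R^2/2$ pairs $(x,y)\in X_0\times Y_0$. Put $U'=Ww$. The K\H{o}v\'ari--S\'os--Tur\'an theorem gives $r$-sets $X\subseteq X_0$ and $Y\subseteq Y_0$ such that $U'xy$ is an edge for all $x\in X$ and $y\in Y$. Thus, for all such $x$ and $y$,
\begin{equation}\label{eq:XY}
X\subseteq N(Uv)\cap N(U'y)\qquad\text{and}\qquad Y\subseteq N(Uu)\cap N(U'x).
\end{equation}

\textbf{Step 2.} Fix $p\in X$ and a $(k-3)$-set $W'$ of new vertices. Apply~\eqref{eq:avg} to the sets $W'px$ with $x\in X\setminus\{p\}$. Since $\alpha(r-1)/2>2$, there is a new vertex $w'$ such that $S:=W'pw'$ has three distinct neighbours $x_0,x_1,x_2\in X$. Let $e_X=Sx_0$, and let $f_X$ be an edge consisting of $x_1$, $x_2$ and $k-2$ new vertices. By Fact~\ref{fact:tile}(a), $K_X:=S\cup f_X$ is a tile. The edges $e_X$ and $f_X$ are disjoint, each has two vertices in $X$, and
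\[
e_X\cup f_X=K_X\cup\{x_0\}.
\]
Repeating this with $Y$ gives a vertex $y_0\in Y$, a tile $K_Y$, and disjoint edges $e_Y,f_Y$, each with two vertices in $Y$, such that $e_Y\cup f_Y=K_Y\cup\{y_0\}$.

\textbf{Step 3.} Let $C$ be the disjoint union $U\cup U'\cup K_X\cup K_Y\cup\{x_0,y_0\}$. It has $2(k-2)+2s+2=3s-1$ vertices, and we have the partitions
\begin{align*}
C\cup\{v\}&=(Uv\cup e_X)\ \cup\ (U'y_0\cup f_X)\ \cup\ K_Y,\\
C\cup\{u\}&=(Uu\cup e_Y)\ \cup\ (U'x_0\cup f_Y)\ \cup\ K_X.
\end{align*}
By~\eqref{eq:XY} and Fact~\ref{fact:tile}(a), each bracket is a tile. Hence $C$ is a connector for $u,v$.
\end{proof}

\section{Almost perfect tilings}\label{sec:cover}

In this section we prove Lemma~\ref{lem:cover}. Along with tiles, we pack sets that are one vertex short of a tile, and we value each of these at slightly less than half a tile.

\begin{proof}[\bf Proof of Lemma~\ref{lem:cover}]
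A \emph{completion} of an $(s-1)$-set $F$ is a vertex $z$ such that $F\cup\{z\}$ is a tile. Call $F$ a \emph{frame} if it has more than $m$ completions. We first note that
\begin{equation}\label{eq:frame}
\text{every $(s-1)$-set that contains a tight $2$-path is a frame.}
\end{equation}
Indeed, such a set has the form $SxyW$ with $x,y\in N(S)$ and $|W|=k-3$. Every vertex of $N(Wxy)\setminus S$ is a completion, and there are at least $(2-\eps)m-k>m$ of these.

Give each tile weight $2s+1$ and each frame weight $s$. Let $\mathcal P$ be a family of pairwise disjoint tiles and frames with maximum total weight. Note that $\mathcal P$ has at most $m$ tiles. The first claim follows an argument in~\cite{LM1}.

\begin{claim}\label{cl:few}
The family $\mathcal P$ has fewer than $s$ frames.
\end{claim}

\begin{proof}
Every completion $z$ of a frame $F\in\mathcal P$ lies in a tile of $\mathcal P$. Otherwise we could remove $F$, together with the frame containing $z$ if there is one, and add the tile $F\cup\{z\}$. This would increase the weight.

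Suppose that $\mathcal P$ has $s$ distinct frames. Join each of them to its completions, obtaining a bipartite graph with more than $sm$ edges. Some tile $K\in\mathcal P$ meets more than $s$ of these edges. They cannot form a star, so two of them are disjoint. That is, two distinct frames $F,F'$ have distinct completions $z,z'\in K$. Replacing $K,F,F'$ by $F\cup\{z\}$ and $F'\cup\{z'\}$ increases the weight by $1$, a contradiction.
\end{proof}

Let $\ell=\lfloor\frac12\log m\rfloor$. If $\mathcal P$ leaves fewer than $\ell$ vertices uncovered, then its tiles miss at most $\ell+s^2\le\log m$ vertices, and we are done. So fix a set $L$ of $\ell$ vertices not covered by $\mathcal P$. Call a vertex outside $L$ \emph{heavy} if it is a neighbour of more than $2s^2\binom\ell{k-2}$ of the $(k-1)$-subsets of $L$.

\begin{claim}\label{cl:heavy}
Any $j\le2s$ heavy vertices extend to $j$ disjoint frames, each consisting of one of these vertices and $s-2$ vertices of $L$.
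\end{claim}

\begin{proof}
We build the frames one at a time. When we reach a heavy vertex $v$, fewer than $2s^2$ vertices of $L$ have been used, and each lies in at most $\binom\ell{k-2}$ of the $(k-1)$-subsets of $L$. So $v$ is a neighbour of more than $\binom\ell{k-2}$ sets of $k-1$ unused vertices of $L$. Two of these sets share $k-2$ vertices, so with $v$ they form a tight $2$-path. Adding $k-3$ further unused vertices of $L$ gives a frame by~\eqref{eq:frame}.
\end{proof}

By Claim~\ref{cl:heavy} and the maximality of $\mathcal P$, every heavy vertex is covered by $\mathcal P$. Moreover, no tile of $\mathcal P$ contains three heavy vertices, since it could be replaced by three frames and $3s>2s+1$.

Let $h$ be the number of heavy vertices. Counting the edges with exactly $k-1$ vertices in $L$ gives
\[
\binom\ell{k-1}\big((2-\eps)m-\ell\big)\le h\binom\ell{k-1}+sm\cdot2s^2\binom\ell{k-2}.
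\]
As $m\to\infty$ we have $\ell\to\infty$ and $\ell=o(m)$, so $h\ge(2-\eps)m-o(m)$. Let $q$ be the number of tiles of $\mathcal P$ with exactly two heavy vertices. By Claim~\ref{cl:few} and the previous paragraph, $h\le m+q+s^2$, and hence $q\ge(1-2\eps)m$. Let $B$ consist of the non-heavy vertices of these $q$ tiles, so that $|B|\ge(s-2)(1-2\eps)m$. It remains to show that $B$ is independent.

First, $B$ contains no frame. A frame $F\subseteq B$ would meet $j\le s-1$ of the $q$ tiles. We could replace these $j$ tiles by $F$ and the $2j$ frames that Claim~\ref{cl:heavy} provides for their heavy vertices. The weight would increase by $s+2js-j(2s+1)=s-j>0$.

By~\eqref{eq:frame}, it follows that $B$ contains no tight $2$-path. So every $(k-1)$-subset of $B$ has at most one neighbour in $B$, and at least $(2-\eps)m-1$ outside $B$. Now suppose that $B$ contains an edge $e$. Choose distinct $x,y\in e$ and a $(k-2)$-set $U\subseteq B\setminus e$. Since $|V(H)\setminus B|\le2m+2(s-2)\eps m$ and $\eps\le\frac1{2s}$,
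\[
\big|\big(N(Ux)\cap N(Uy)\big)\setminus B\big|\ge2\big((2-\eps)m-1\big)-|V(H)\setminus B|\ge2m-2(s-1)\eps m-2>m .
\]
By Fact~\ref{fact:tile}(b), $e\cup U$ is a frame inside $B$, a contradiction.
\end{proof}

\section{The extremal case}\label{sec:extremal}

Finally we prove Lemma~\ref{lem:extremal}. We first remove a few tiles that have three vertices outside the independent set. All other tiles have two vertices outside it, and these are assigned by Hall's theorem. The greedy choice of $z_1,\dots,z_t$ below is the only place where the exact codegree bound is essential, and it parallels a step of Han~\cite{Han} for matchings.

\begin{proof}[\bf Proof of Lemma~\ref{lem:extremal}]
Let $B$ be an independent set of size $(s-2)m-t$, where $0\le t\le\frac m{8s}$, and let $A=V(H)\setminus B$. Then $|A|=2m+t$, and every $(k-1)$-set $S\subseteq B$ satisfies
\begin{equation}\label{eq:miss}
N(S)\subseteq A\qquad\text{and}\qquad|A\setminus N(S)|\le t .
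\end{equation}

\begin{claim}\label{cl:three}
Let $J$ be a set of at most $m/2$ vertices. Every $v\in A\setminus J$ lies in a tile that avoids $J$ and has exactly three vertices in $A$.
\end{claim}

\begin{proof}
In this proof all neighbours are taken in $H-J$, so every $(k-1)$-set has at least $3m/2$ of them. Put $A'=A\setminus J$ and $B'=B\setminus J$, and note that $|A'|<3m$ and $|B'|\ge m$. Call a $(k-1)$-set \emph{mixed} if it consists of $v$, one other vertex of $A'$, and $k-3$ vertices of $B'$.

\textbf{Case 1.} Some mixed set $S$ has two neighbours $x,y\in B'$. Choose a $(k-3)$-set $W\subseteq B'\setminus Sxy$ and a neighbour $z\notin S$ of $Wxy$. Then $z\in A'$, and $S\cup Wxyz$ is the required tile.

\textbf{Case 2.} Every mixed set has at most one neighbour in $B'$. Choose a $(k-3)$-set $W\subseteq B'$ and distinct $x,y\in B'\setminus W$. The sets $Wvx$ and $Wvy$ have no common neighbour $a\in A'$, as then $x$ and $y$ would both be neighbours of the mixed set $Wva$. Since $|A'|<3m$, one of these two sets has a neighbour in $B'$. Hence $v$ is a neighbour of some $(k-1)$-set $S\subseteq B'$. Choose another neighbour $a\in A'$ of $S$, and a $(k-3)$-set $W'\subseteq B'\setminus S$. The mixed set $W'va$ has a neighbour $z\in A'$, and $S\cup W'vaz$ is the required tile.
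\end{proof}

Fix disjoint $(k-1)$-sets $S_1,\dots,S_{6t}\subseteq B$. By~\eqref{eq:miss}, there are at most $6t^2$ pairs $(i,a)$ with $a\in A\setminus N(S_i)$. Let $D$ consist of $2t$ vertices of $A$ that occur in the most such pairs. Any other vertex of $A$ occurs in at most $3t$ pairs, so
\begin{equation}\label{eq:good}
\text{every vertex of $A\setminus D$ lies in at least $3t$ of the sets $N(S_1),\dots,N(S_{6t})$.}
\end{equation}
Again by~\eqref{eq:miss}, each $S_i$ has at least $t$ neighbours in $D$. So we can greedily choose distinct vertices $z_i\in N(S_i)\cap D$ for $i\in[t]$. Cover the other $t$ vertices of $D$ one at a time by tiles from Claim~\ref{cl:three}, each avoiding the earlier tiles, the sets $S_i$ and the rest of $D$. This is possible because at most $st+6t(k-1)+2t\le4st\le m/2$ vertices must be avoided at each step.

Let $A^*\subseteq A$ and $B^*\subseteq B$ be the sets left uncovered by these $t$ tiles. Then
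\[
|A^*|=2(m-t)\qquad\text{and}\qquad|B^*|=(s-2)(m-t).
\]
Since $s-2=(k-1)+(k-2)$ and $6t\le m-t$, we can extend $S_1,\dots,S_{6t}$ to a partition of $B^*$ into $(k-1)$-sets $S_i$ and $(k-2)$-sets $U_i$, where $i\in[m-t]$. Fix distinct $x_i,y_i\in S_i$ for each $i$. By Fact~\ref{fact:tile}(b), $S_iz_i\cup U_iu_i$ is a tile whenever $z_i,u_i\in A$ are distinct and
\[
z_i\in N(S_i),\qquad u_i\in N(U_ix_i)\cap N(U_iy_i).
\]
It therefore suffices to find distinct representatives in $A^*$ for these $2(m-t)$ sets.

The vertices $z_1,\dots,z_t$ already represent $N(S_1),\dots,N(S_t)$. There remain $b:=2m-3t$ sets, and the $b$ vertices of $A^*\setminus D$. Each of these sets omits at most $2t$ of these vertices by~\eqref{eq:miss}, and each vertex lies in at least $2t$ of the sets by~\eqref{eq:good}. Thus any $j$ of the sets together contain at least $b-2t\ge j$ of the vertices if $1\le j\le b-2t$, and all $b$ of them if $j>b-2t$. Hall's theorem~\cite{Hall} now provides the remaining representatives, and $H$ has a perfect tiling.
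\end{proof}

\section{Concluding remarks}

Lemmas~\ref{lem:absorbing} and~\ref{lem:cover} also give a stability statement. Let $0<\eps\le\frac1{2s}$ and let $m$ be large. Arguing as in the proof of Theorem~\ref{thm:main}, every $k$-graph $H$ on $sm$ vertices with $\delta(H)\ge(2-\eps/2)m$ has either a perfect tiling or an independent set of size at least $(s-2)(1-2\eps)m$.

The rainbow theorem of~\cite{LNYZ} is deduced there from Theorem~\ref{thm:main} and a result of Lang~\cite{Lang}, and that deduction is unchanged. Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} suggest that for $k=3$ the theorem should hold for every multiple $n$ of $5$. The present proof still requires $n$ to be large and does not decide this.

\end{document}
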